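\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\T}{\mathbf T}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\px}{\partial_x}

\begin{document}

\begin{center}
{\Large\bf The Cauchy problem for a shallow water type equation\\[1ex] on the circle below $H^{1/2}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study the equation
\[
u_t+\px^3u+\tfrac12\px(u^2)+\px(1-\px^2)^{-1}\big[u^2+\tfrac12u_x^2\big]=0
\]
on the circle, with small data of mean zero. Yan, Li, Zhai and Zhang stated that it is locally well-posed in $H^s$ for $\frac16<s<\frac12$, and argued by contraction in a modified Bourgain space. We show that one of their bilinear estimates is false and that the solution map is not Lipschitz for any $s<\frac12$. We then give a short proof of local well-posedness for $\frac13\le s<\frac12$, using a change of unknown and only Sobolev norms. For $\frac16\le s<\frac13$ we fall short of their statement: we prove existence for all small data, but uniqueness and continuous dependence only on a dense $G_\delta$ set.

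\section{Introduction}

This paper concerns real solutions of
\begin{align}
&u_t+\px^3u+\tfrac12\px(u^2)+\px(1-\px^2)^{-1}\big[u^2+\tfrac12u_x^2\big]=0,\label{eq}\\
&u(x,0)=\phi(x),\qquad x\in\T=\mathbf R/2\pi\lambda\mathbf Z,\quad\lambda\ge1.\label{data}
\end{align}
Without $\px^3u$, equation \eqref{eq} is the Camassa--Holm equation \cite{CH,FF}. Without the nonlocal term it is the KdV equation, for which Bourgain \cite{B93} and Kenig, Ponce and Vega \cite{KPV} developed the Fourier restriction norm method.

The periodic modified KdV equation is a better guide here. A resonant cubic term prevents its flow from being smooth below $H^{1/2}$ \cite{B97}. Takaoka and Tsutsumi \cite{TT} nevertheless proved well-posedness for $s>\frac38$. Nakanishi, Takaoka and Tsutsumi \cite{NTT} reached $s>\frac13$, and Molinet, Pilod and Vento \cite{MPV} reached $s\ge\frac13$.

For \eqref{eq}, Himonas and Misio{\l}ek \cite{HM1,HM2} proved local well-posedness for $s>\frac12$. Gorsky \cite{Go} treated small data at $s=\frac12$ and showed that the usual bilinear estimates fail below that index. Theorem 1.2 of Yan, Li, Zhai and Zhang \cite{YLZZ} asserts local well-posedness for small mean-zero data when $\frac16<s<\frac12$. Its proof is a contraction argument, which would also give Lipschitz dependence on the data.

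We show that Lipschitz dependence fails, and we replace the contraction by a different argument. The substitution
\begin{equation}\label{sub}
u=w+h,\qquad h=h(w)=-\tfrac16(1-\px^2)^{-1}\big(w^2-\text{mean of }w^2\big)
\end{equation}
removes the term $u_x^2$ and turns \eqref{eq} into
\begin{equation}\label{weq}
w_t+\px^3w+\px\big(\tfrac12w^2+hw\big)=h_xw+r(w),
\end{equation}
where $r$ is a smoothing map constructed in Lemma \ref{change}. One energy estimate for \eqref{weq} gives existence. A normal form reduces uniqueness to Gronwall's inequality.

Several ideas are borrowed. The substitution \eqref{sub} is a normal form in the sense of Shatah \cite{Sh}. Differentiation by parts, including the treatment of the KdV term in Lemma \ref{kdv}, follows Babin, Ilyin and Titi \cite{BIT} and Kwon and Oh \cite{KO}. Estimating the moduli of the Fourier coefficients separately is the idea of \cite{TT,NTT,MPV}, which are the closest works in method. The corrected energy is as in \cite{CKSTT}, the slowly growing weights are as in \cite{KT}, and the passage to generic data is as in \cite{Li}.

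We now fix notation. Constants may depend on $s$ and $\lambda$. We write $f=\sum f_ke^{ikx}$ with $k\in\lambda^{-1}\mathbf Z$, and set $\la k\ra=(1+k^2)^{1/2}$ and $\|f\|_s=\|\la k\ra^sf_k\|_{\ell^2}$. The real functions of mean zero in $H^s$ form $H^s_0$. Further,
\[
L=\partial_t+\px^3,\qquad G=(1-\px^2)^{-1},\qquad Pf=f-f_0,
\]
and $\px^{-1}f$ is the mean-zero primitive of $Pf$.

The square $u_x^2$ is undefined for general $u\in H^s$ with $s<1$, whereas \eqref{weq} makes sense for $s\ge\frac16$. Fix a small $\delta_0=\delta_0(s,\lambda)>0$. A \emph{solution} is a function $u=w+h(w)$, where $w\in C([-1,1];H^s_0)$, $\|w(t)\|_s\le\delta_0$, and \eqref{weq} holds in the sense of distributions. For smooth small functions this is equivalent to \eqref{eq}. The problem is \emph{well-posed at $\phi$} if there is exactly one solution $u$ with datum $\phi$, and any solutions whose data tend to $\phi$ in $H^s$ tend to $u$ in $C([-1,1];H^s)$.

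Our results are the following.

\begin{Theorem}\label{T1}
Let $s<\frac12$ and $\eta,t_0>0$. On the smooth data in $H_0^s$ with $\|\phi\|_s<\eta$, the solution map of \eqref{eq}--\eqref{data} is not Lipschitz from $H^s$ to $C([0,t_0];H^s)$. If $\frac13\le s<\frac12$, it is not uniformly continuous.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\frac16\le s<\frac12$. There is $\delta>0$ such that the following hold on $B=\{\phi\in H^s_0:\|\phi\|_s<\delta\}$.
\begin{enumerate}
\item[(i)] Every $\phi\in B$ has a solution with $\|u(t)\|_s\lesssim\|\phi\|_s$ which is a limit in $C([-1,1];H^s)$ of smooth solutions of \eqref{eq}.
\item[(ii)] If $s\ge\frac13$, the problem is well-posed at every $\phi\in B$, and
\begin{equation}\label{lip}
\sup_{|t|\le1}\|u(t)-\tilde u(t)\|_0\lesssim\|\phi-\tilde\phi\|_{1/3}.
\end{equation}
\item[(iii)] If $s<\frac13$, the data at which the problem is well-posed form a dense $G_\delta$ subset of $B$ that contains all smooth data in $B$.
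\end{enumerate}
\end{Theorem}

\noindent{\bf Remark 1.} The error in \cite{YLZZ} (we refer to the arXiv version) can be located. Lemma 3.4 there, whose proof is omitted, asserts in the notation of that paper that
\[
\|\Lambda^{-1}\px(u_1u_2)\|_{Z^s}\lesssim\|u_1\|_{Z^s}\|u_2\|_{Z^s}.
\]
Take $\lambda=1$, and let the space-time Fourier transforms of $u_1$ and $u_2$ be the indicator functions of
\[
\{k=1,\ |\tau-(N+1)^3+N^3|\le1\}\quad\text{and}\quad\{k=N,\ |\tau-N^3|\le1\}.
\]
The first set lies in their region $D_3$, so $\|u_1\|_{Z^s}\sim N^{2s}$. Also $\|u_2\|_{Z^s}\sim N^s$. The product is supported in $\{k=N+1,\ |\tau-k^3|\le2\}$, so the left side has size $N^{1+s}$. The estimate therefore forces $s\ge\frac12$. By Theorem \ref{T1}, no other choice of space can restore Lipschitz dependence.

\medskip
\noindent{\bf Remark 2.} With continuous dependence in place of Lipschitz dependence, Theorem \ref{T2} proves the statement of \cite{YLZZ} completely for $\frac13\le s<\frac12$. For $\frac16<s<\frac13$ we neither prove nor disprove well-posedness at \emph{every} small datum. We suspect that it fails, for a reason that is only heuristic and is not used below. Modes of size $\epsilon$ near frequency $N$ have their frequencies shifted by $N\epsilon^2$, and six-wave resonances formally act at the rate $N\epsilon^4$. Together these should produce exponential instabilities with rate $N\epsilon^3$, which is unbounded on balls of $H^s$ exactly when $s<\frac13$.

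\medskip
Section 2 contains the change of unknown and the energy estimate, and Section 3 the multilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Preliminaries}

We use the embeddings $H^{1/6}\subset L^3$ and $H^{1/3}\subset L^4$, and the product rule
\begin{equation}\label{prod}
\|fg\|_c\lesssim\|f\|_a\|g\|_b\qquad\big(a+b\ge0,\ c\le\min(a,b),\ c<a+b-\tfrac12\big).
\end{equation}
Smooth data have unique global smooth solutions. Indeed, $\px^3$ is skew-adjoint, so the classical energy method gives a solution that continues as long as $u_x$ is bounded. The conserved quantities $\int(u^2+u_x^2)$ and $\int(u_x^2+u_{xx}^2-u^3-uu_x^2)$ control the $H^2$ norm. The mean is conserved as well.

The map $h(w)=-\frac16PG(w^2)$ satisfies $h_{xx}=h+\frac16P(w^2)$. Hence, for $0\le\sigma<\frac12$,
\begin{equation}\label{hlip}
\|h(w)-h(\tilde w)\|_{H^{1+\sigma}\cap W^{1,\infty}}\lesssim(\|w\|_0+\|\tilde w\|_0)\|w-\tilde w\|_0.
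\end{equation}
So $w\mapsto w+h(w)$ is a bi-Lipschitz map between neighbourhoods of $0$ in $H^s_0$, with constants at most $2$. Since $G$ gains two derivatives, $w$ is smooth exactly when $u$ is.

\begin{Lemma}\label{change}
On a small ball of $L^3$ there is a map $r$, commuting with translations and vanishing at $0$, such that
\begin{equation}\label{rlip}
\|r(w)-r(\tilde w)\|_\sigma\lesssim\|w-\tilde w\|_0+\|w^3-\tilde w^3\|_{L^1}\qquad(0\le\sigma<\tfrac12).
\end{equation}
A smooth function $w$ with values in this ball solves \eqref{weq} if and only if $u=w+h(w)$ solves \eqref{eq}.
\end{Lemma}

\begin{proof}
The identity
\begin{equation}\label{leib}
L(f^2)=2fLf+3\px(f_x^2)
\end{equation}
gives $Lh=-\frac13PG(wLw)-\frac12\px G(w_x^2)$. The last term cancels the term $\frac12\px G(w_x^2)$ in \eqref{eq}. Put $\rho=Lw+uw_x$. Then
\begin{align*}
wLw&=w\rho-\px\big(\tfrac13w^3+\tfrac12hw^2\big)+\tfrac12h_xw^2,\\
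\px G(w_xh_x)&=(G-1)(wh_x)-\px G(wh_{xx}).
\end{align*}
Therefore the left side of \eqref{eq} equals $\rho-\frac13PG(w\rho)+q(w)$, where
\begin{align*}
q(w)={}&hh_x+G\big(wh_x-\tfrac16P(h_xw^2)\big)\\
&+\px G\big(\tfrac19w^3+\tfrac16hw^2+u^2+\tfrac12h_x^2-wh-\tfrac16wP(w^2)\big).
\end{align*}
The operators $G$ and $\px G$ map $L^1$ to $H^\sigma$, and $H^{1+\sigma}$ is an algebra. By \eqref{hlip}, $q$ satisfies \eqref{rlip}.

Since $\|PG(w\rho)\|_\sigma\lesssim\|w\|_0\|\rho\|_0$, the equation $r=\frac13PG(wr)-q(w)$ has a unique solution $r(w)\in L^2$ for small $w$. Subtracting two such equations gives \eqref{rlip}, first for $\sigma=0$ and then in general. Thus \eqref{eq} is equivalent to $\rho=r(w)$, which is \eqref{weq}.
\end{proof}

For the rest of this section let $\frac16\le s<\frac12$, and fix $\sigma$ with $s<\sigma<\min(2s,\frac12)$. A \emph{weight} is an even function $m$ with $\la\xi\ra^s\le m(\xi)\le2\la\xi\ra^\sigma$ such that, for $\xi\ge0$, $m$ is nondecreasing and $m(\xi)\la\xi\ra^{-\sigma}$ is nonincreasing. Then $m(k)\lesssim\la k-l\ra^\sigma m(l)$. Put
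\[
\|f\|_{(m)}=\|m(k)f_k\|_{\ell^2},\qquad|b|_*=\sum_j\la j\ra^{1+\sigma}|b_j|.
\]
The constants below do not depend on the weight.

\begin{Lemma}\label{energy}
There is $\delta_1>0$ with the following property. Let $f$ be real, of mean zero, and continuous in the norm $\|\cdot\|_{(m)}$ on a subinterval of $[-1,1]$ containing $0$. Suppose that $b$ is real and
\[
Lf+\px\big(\tfrac12f^2+bf\big)=g,
\]
where $\|f\|_{(m)}\le\delta_1$, $|b|_*\le K$ and $\|g\|_{(m)}\le K\|f\|_{(m)}$. Then $\|f(t)\|_{(m)}\le C(K)\|f(0)\|_{(m)}$.
\end{Lemma}

\begin{proof}
The function $p(k)=km(k)^2$ is odd and $|p'|\lesssim m^2$. Hence
\begin{equation}\label{pp}
|p(k_1)+p(k_2)|\lesssim|k_1+k_2|\,m\big(\max(|k_1|,|k_2|)\big)^2.
\end{equation}
Summing over nonzero frequencies, define
\[
\Lambda(f,f,e)=\frac1{18}\sum_{k_1+k_2+k_3=0}\frac{p(k_1)+p(k_2)+p(k_3)}{k_1k_2k_3}f_{k_1}f_{k_2}e_{k_3}.
\]
Apply \eqref{pp} to the two largest frequencies. The symbol is then $O(m(N)^2N^{-2})$, where $N=\max|k_i|$. Consequently
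\begin{equation}\label{Lam}
|\Lambda(f,f,e)|\lesssim\sup_{k\ne0}\Big|\frac{e_k}k\Big|\sum_{|k_2|\le|k_1|}\frac{m(k_1)^2}{|k_1|}|f_{k_1}f_{k_2}|\lesssim\sup_{k\ne0}\Big|\frac{e_k}k\Big|\,\|f\|_{(m)}^2.
\end{equation}
In the last step we used $m(k_1)\le|k_1/k_2|^\sigma m(k_2)$. The resulting kernel $|k_1|^{\sigma-1}|k_2|^{-\sigma}\mathbf 1_{|k_2|\le|k_1|}$ is bounded on $\ell^2$ by Schur's test with $|k|^{-1/2}$, because $\sigma<\frac12$.

So $E=\frac12\|f\|_{(m)}^2-\Lambda(f,f,f)$ is comparable to $\|f\|_{(m)}^2$ for small $\delta_1$. Since $k_1^3+k_2^3+k_3^3=3k_1k_2k_3$ in the sum, the contribution of $\frac12\px(f^2)$ to the derivative of $\frac12\|f\|^2_{(m)}$ cancels, and
\[
E'=\frac i2\sum_{k_1,k_2}\big(p(k_1)+p(k_2)\big)b_{-k_1-k_2}f_{k_1}f_{k_2}+\sum_km(k)^2g_k\overline{f_k}-3\Lambda(f,f,Lf).
\]
The first two terms are $O(K\|f\|_{(m)}^2)$, by \eqref{pp} and the hypotheses. The equation gives $|(Lf)_k|\lesssim(1+K)|k|$, so \eqref{Lam} controls the third. Gronwall's inequality concludes the proof.

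If $f$ is not smooth, replace $m^2$ in $p$ and $E$ by $m^2\chi(k/n)$, with $\chi$ a smooth even cutoff. The bounds are uniform in $n$, so we may integrate in time and let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{apriori}
If $\delta_0$ is small and $\delta$ is small in terms of $\delta_0$, the following hold.
\begin{enumerate}
\item[(a)] A smooth solution of \eqref{eq} with mean zero and $\|w(0)\|_{(m)}\le3\delta$ is a solution in the sense of Section 1, and $\|w(t)\|_{(m)}\lesssim\|w(0)\|_{(m)}$ for $|t|\le1$.
\item[(b)] If $u,\tilde u$ are solutions and $\tilde u$ is smooth, then $\|u(t)-\tilde u(t)\|_s\le C(\tilde u)\|\phi-\tilde\phi\|_s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{prod} with $\sigma-\frac12<c<2s-\frac12$, we have $|h|_*\lesssim\|w^2\|_c\lesssim\|w\|_s^2$. Also $\|h_xf\|_{(m)}\lesssim|h|_*\|f\|_{(m)}$, and \eqref{rlip} gives $\|r(w)-r(\tilde w)\|_\sigma\lesssim\|w-\tilde w\|_s$.

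For (a), apply Lemma \ref{energy} with $f=w$, $b=h$ and $g=h_xw+r(w)$, and use a continuity argument. For (b), apply it with $m=\la\xi\ra^s$ and
\[
f=w-\tilde w,\qquad b=\tilde w+h,\qquad g=h_xf-(h-\tilde h)\tilde w_x+r(w)-r(\tilde w).\qedhere
\]
\end{proof}

\section{Multilinear estimates}

In this section $w$ takes values in $\mathcal B=\{w\in H_0^{1/3}:\|w\|_{1/3}\le\delta_0\}$. Let $\LL_a$ be the class of maps $F:\mathcal B\to H^a$ that commute with translations, vanish at $0$, and satisfy
\[
\|F(w)-F(\tilde w)\|_a\lesssim\|w-\tilde w\|_0.
\]
This single inequality also gives a bound on $F$ itself.

\begin{Lemma}\label{gain}
If $F\in\LL_a$, then $\|F(w)\|_{a+1/3}\lesssim\|w\|_{1/3}$.
\end{Lemma}

\begin{proof}
Taking $\tilde w=w(\cdot+\tau)$ gives
\[
\sum\la k\ra^{2a}|e^{ik\tau}-1|^2|F_k|^2\lesssim\sum|e^{ik\tau}-1|^2|w_k|^2.
\]
Integration against $|\tau|^{-5/3}d\tau$ over $\mathbf R$ replaces $|e^{ik\tau}-1|^2$ by a multiple of $|k|^{2/3}$. For the zero mode take $\tilde w=0$.
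\end{proof}

Telescoping now gives a rule that we use throughout. Let $S$ be multilinear and commute with translations, and let $F^i\in\LL_{a_i}$. Then $S(F^1,\dots,F^n)\in\LL_a$ provided that, for each $i$, $S$ is bounded into $H^a$ when its $i$-th argument is in $H^{a_i}$ and every other argument $l$ is in $H^{a_l+1/3}$.

By \eqref{prod} and \eqref{rlip},
\[
w^2\in\LL_{-1/3},\qquad h\in\LL_{5/3},\qquad hw,\,h_xw\in\LL_0,\qquad r\in\LL_{1/3}.
\]
Regarding $Lw$ as the function of $w$ given by \eqref{weq}, we get $Lw\in\LL_{-4/3}$.

A \emph{multiplier} is a translation-invariant sequence $\gamma_k(w)$ with $\gamma_k(0)=0$ and $\sup_k|\gamma_k(w)-\gamma_k(\tilde w)|\lesssim\|w-\tilde w\|_0$. It acts by $(\gamma f)_k=\gamma_kf_k$. We write $F\equiv F'$ if, along every solution,
\[
F-F'=Ly+R+\gamma w
\]
with fixed maps $y\in\LL_{2/3}$, $R\in\LL_{1/3}$ and a fixed multiplier $\gamma$. Here $\gamma w$ may be replaced by $\gamma z$ whenever $z-w\in\LL_{2/3}$. Each $y$ below is a sum of real multilinear expressions of degree at least two with mean zero, so its Lipschitz constant is $O(\delta_0)$.

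The operator with symbol $\mu$ is
\[
S(f^1,\dots,f^n)_k=\sum_{k_1+\dots+k_n=k}\mu(k_1,\dots,k_n)f^1_{k_1}\cdots f^n_{k_n},
\]
where $k$ and all $k_i$ are nonzero. Put
\[
N=\max|k_i|,\quad\Omega=\sum k_i^3-k^3,\quad j=k_1+k_2,\quad j'=k_3+k_4.
\]
Note that $\la k\ra,\la k_i\ra\lesssim N$. If $T$ has symbol $\mu/(i\Omega)$, then
\begin{equation}\label{parts}
S(f^1,\dots,f^n)=LT(f^1,\dots,f^n)-\sum_iT(f^1,\dots,Lf^i,\dots,f^n).
\end{equation}
Our bounds use only the absolute values of symbols, so they also justify \eqref{parts} term by term for nonsmooth solutions. The Cauchy--Schwarz and Young inequalities show that, for $\theta>1$,
\begin{equation}\label{young}
\begin{gathered}
\text{symbols of size }\la j\ra^{-\theta}\ (n=3)\text{ or }\la j\ra^{-\theta}\la j'\ra^{-\theta}\ (n=5)\\
\text{give bounded maps }(L^2)^n\to L^2.
\end{gathered}
\end{equation}

For $n=3$ we have $\Omega=-3(k_1+k_2)(k_1+k_3)(k_2+k_3)$. With $\kappa=1/(5\lambda)$, split each trilinear operator as $S_{\rm far}+S_{\rm near}+S_{\rm res}$ according to
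\[
|\Omega|\ge\kappa N^2,\qquad0<|\Omega|<\kappa N^2,\qquad\Omega=0.
\]
In the near region the three factors of $\Omega$ have size at least $1/\lambda$, and the largest has size at least $\frac23N$. The other two are then smaller than $N/10$. Hence
\begin{equation}\label{near}
|\Omega|\gtrsim N\quad\text{and}\quad|k|\sim|k_1|\sim|k_2|\sim|k_3|\sim N\quad\text{in the near region.}
\end{equation}

\begin{Lemma}\label{far}
Suppose that $|\Omega|\gtrsim N^2$ on the support of $\mu$. Suppose also that the operator with symbol $|\mu|$ is bounded into $H^{-1/3}$ whenever one argument is in $L^2$ and the others are in $H^{1/3}$. If $f^i\in\LL_0$ and $Lf^i\in\LL_{-4/3}$, then $S(f^1,\dots,f^n)\equiv0$.
\end{Lemma}

\begin{proof}
Use \eqref{parts}. The symbol of $T$ is $O(N^{-2}|\mu|)$, so $T(f^1,\dots,f^n)\in\LL_{5/3}$. In the other terms, a factor $N^{-4/3}$ compensates for $Lf^i$, and the remaining $N^{-2/3}$ raises the output from $H^{-1/3}$ to $H^{1/3}$.
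\end{proof}

Let $W=\px^{-1}w$ and $v=w+\frac16P(W^2)$, so that $v-w\in\LL_1$. Let $A$ be the trilinear operator with symbol $\frac i6k_3\la j\ra^{-2}\mathbf 1_{j\ne0}$. Then $A(w,w,v)=-P(hv_x)$.

\begin{Lemma}\label{kdv}
We have $Lv+\px(hv)\in\LL_{-1/3}$ and $Lw\equiv A(w,w,v)$.
\end{Lemma}

\begin{proof}
By \eqref{leib} and \eqref{weq},
\[
Lv=-hw_x+r+\tfrac13P(W\,LW),\qquad LW=-P\big(\tfrac12w^2+hw\big)+\px^{-1}(h_xw+r).
\]
Since $hv_x=hw_x+\frac13hWw$, this gives
\[
Lv=P\Big[-hv_x-\tfrac16WP(w^2)+r+\tfrac13(hw)_0W+\tfrac13W\px^{-1}(h_xw+r)\Big].
\]
By \eqref{prod}, the last three terms are in $\LL_{1/3}$, while $WP(w^2)\in\LL_{-1/3}$ and $h_xv\in\LL_0$. This proves the first assertion.

As $Lw\equiv Lv$, it remains to show that $P(WP(w^2))\equiv0$. The symbol is $(ik_1)^{-1}\mathbf 1_{k_2+k_3\ne0}$. The far part is covered by Lemma \ref{far} and \eqref{prod}. In the near part, the symbol and the Sobolev weights together have size $N^{-1+1/3-2/3}\lesssim\la j\ra^{-4/3}$, so this part is in $\LL_{1/3}$ by \eqref{young}. The resonant triples are $(l,-l,k)$ and $(l,k,-l)$. They contribute $\gamma_kw_k$, where $\gamma_k$ is a sum of the $|w_l|^2$ with bounded coefficients.
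\end{proof}

In particular $Lv\in\LL_{-4/3}$.

\begin{Lemma}\label{transport}
We have $A_{\rm far}(w,w,v)\equiv0$.
\end{Lemma}

\begin{proof}
Apply \eqref{parts}. The symbol of $T$ is $O(|k_3|N^{-2}\la j\ra^{-2})$, so $T(w,w,v)\in\LL_1$. By \eqref{young}, $T$ maps $H^a\times H^b\times H^c$ to $H^{1/3}$ if
\[
\frac{\la k\ra^{1/3}}{N\la k_1\ra^a\la k_2\ra^b\la k_3\ra^c}\lesssim\la j\ra^{2/3}.
\]
Since $\la k\ra\lesssim\la j\ra\la k_3\ra$ and $\la k_1\ra\lesssim\la j\ra\la k_2\ra$, this holds for
\[
(a,b,c)=(-\tfrac43,\tfrac13,\tfrac13),\quad(-1,0,\tfrac13),\quad(-1,\tfrac13,0),\quad(0,0,-\tfrac13).
\]
The first three cases put $T(Lw,w,v)=T(w,Lw,v)$ in $\LL_{1/3}$. The fourth and Lemma \ref{kdv} put $T(w,w,Lv+\px(hv))$ there too. Thus
\[
A_{\rm far}(w,w,v)\equiv T(w,w,\px(hv)).
\]
The right side is five-linear in $(w,w,w,w,v)$, with symbol $O(\la j\ra^{-2}\la j'\ra^{-2})$. Put $M=\max_{i\le4}|k_i|$ and split it into three regions.

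\emph{Region 1: $M^2\ge\kappa|k|$.} Here
\[
\la k\ra\lesssim M^2\lesssim\la j\ra\la j'\ra\prod_{i\le4}\la k_i\ra,\qquad\text{and also}\qquad\la k\ra\lesssim\la j\ra\la j'\ra\la k_5\ra.
\]
Use the cube root of the first inequality when the fifth argument is in $L^2$, and that of the second otherwise. By \eqref{young}, this part is in $\LL_{1/3}$.

\emph{Region 2: $M^2<\kappa|k|$ and $k_5\ne k$.} Here $N\lesssim|k|$ and
\[
|\Omega|\ge|k^3-k_5^3|-4M^3\ge\frac{3k^2}{4\lambda}-\frac{k^2}{2\lambda}.
\]
So Lemma \ref{far} applies, in view of \eqref{young}.

\emph{Region 3: $M^2<\kappa|k|$ and $k_5=k$.} This part is $\gamma_kv_k$, where $\gamma_k$ is a four-linear form in $w$ that is bounded on $L^2$ uniformly in $k$. Thus $\gamma$ is a multiplier.
\end{proof}

\begin{Lemma}\label{NF}
There are $y\in\LL_{2/3}$, $R\in\LL_{1/3}$ and a multiplier $\gamma$ such that, along every solution, $z=w+y(w)$ satisfies
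\begin{equation}\label{ode}
\partial_tz_k=i(k^3+\omega_k)z_k+\gamma_kz_k+R_k,\qquad\omega_k=\frac13\sum_{l\ne k}\frac{l\,|z_l|^2}{\la k-l\ra^2}.
\end{equation}
Moreover, $\|w-\tilde w\|_0\le2\|z-\tilde z\|_0$ if $\delta_0$ is small.
\end{Lemma}

\begin{proof}
Both $A_{\rm near}$ and $A_{\rm res}$ are bounded maps
\begin{equation}\label{diag}
H^a\times H^b\times H^c\to H^{a+b+c-1}\qquad(0\le a,b,c\le1).
\end{equation}
For $A_{\rm near}$ this follows from \eqref{young} and \eqref{near}. For $A_{\rm res}$ the triples are $(-l,k,l)$ and $(k,-l,l)$ with $l\ne k$. For the first type, the symbol and the weights together are at most a constant times $(\la k\ra/\la l\ra)^{a+c-1}\la k-l\ra^{-2}\lesssim1$, and we apply Cauchy--Schwarz in $l$. The second type is symmetric.

By \eqref{diag}, $A_{\rm near}(w,w,v)$ and $A_{\rm res}(w,w,v)$ are in $\LL_{-1/3}$. Changing their arguments by elements of $\LL_{2/3}$ changes them only by elements of $\LL_{1/3}$.

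Lemmas \ref{kdv} and \ref{transport} give $Lw\equiv(A_{\rm near}+A_{\rm res})(w,w,v)$. Hence there is $\zeta$ with $\zeta-w\in\LL_{2/3}$ and $L\zeta\in\LL_{-1/3}$. Replace all three arguments by $\zeta$, and apply \eqref{parts} to $A_{\rm near}(\zeta,\zeta,\zeta)$. By \eqref{near}, the new operator $T$ has symbol $O(\la j\ra^{-2})$ and all its frequencies are comparable. So it maps $H^a\times H^b\times H^c$ to $H^{a+b+c}$ for all real $a,b,c$. Therefore $T(\zeta,\zeta,\zeta)\in\LL_{2/3}$, and the terms containing $L\zeta$ are in $\LL_{1/3}$.

We conclude that $Lw\equiv A_{\rm res}(\zeta,\zeta,\zeta)$. This defines $z$, and we may replace $\zeta$ by $z$. Since $z$ is real,
\[
A_{\rm res}(z,z,z)_k=i\omega_kz_k+\frac{ik|z_k|^2}{6\la2k\ra^2}z_k,
\]
where the last term corrects for counting $(k,k,-k)$ twice. We absorb it into $\gamma$. The final assertion holds because $y$ has Lipschitz constant $O(\delta_0)$.
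\end{proof}

As $\omega_k$ is real, \eqref{ode} implies
\begin{equation}\label{mod}
\partial_t|z_k|^2=2|z_k|^2\operatorname{Re}\gamma_k+2\operatorname{Re}(\overline{z_k}R_k).
\end{equation}

\section{Proof of Theorem \ref{T1}}

Let $N\in\lambda^{-1}\mathbf Z$ tend to $+\infty$. With $c>0$ small and fixed, put
\[
\epsilon=cN^{-\max(s,1/3)},\qquad\nu=\epsilon N^{1/3}\le c,\qquad\Gamma=N\epsilon^2\to\infty.
\]
For $\theta=0$ and $\theta=\Gamma^{-1/3}$, let $u^\theta$ be the smooth solution with datum
\[
\phi^\theta=2\epsilon\cos Nx+2\epsilon\sqrt{1+\theta}\,\cos\big((N+\lambda^{-1})x\big).
\]
Both data have $H^s$ norm less than $\eta$. Lemma \ref{apriori}(a) at regularity $\frac13$ gives $\|w(t)\|_{1/3}\lesssim\nu$. Since $z-u=y-h\in\LL_{2/3}$, Lemma \ref{gain} gives
\[
|z_k|\lesssim\nu\la k\ra^{-1/3},\qquad|R_k|\lesssim\nu\la k\ra^{-2/3},\qquad|z_k-u_k|\lesssim\nu\la k\ra^{-1}.
\]
By \eqref{mod}, for $0\le t\le1$,
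\[
\big||z_l(t)|^2-|\phi^\theta_l|^2\big|\lesssim\nu^2\big(\la l\ra^{-4/3}+t\la l\ra^{-2/3}\big).
\]
Insert this in the definition of $\omega_N$. With $c_\lambda=\frac13(1+\lambda^{-2})^{-1}$, we obtain
\[
\omega_N(t)=c_\lambda\Gamma(1+\theta)+O(1+t\Gamma).
\]

Take $t_N=\pi c_\lambda^{-1}\Gamma^{-2/3}$, so that $t_N\to0$ and $t_N^2\Gamma\to0$. Since $|\gamma_Nz_N+R_N|\lesssim\epsilon$, equation \eqref{ode} yields
\[
u^\theta_N(t_N)=\epsilon\exp\big(it_N(N^3+c_\lambda\Gamma(1+\theta))\big)+o(\epsilon).
\]
The phases for the two values of $\theta$ differ by $\pi$. The solutions are therefore at $H^s$ distance at least $\epsilon N^s$ at time $t_N$, while their data are at distance $O(\Gamma^{-1/3}\epsilon N^s)$. So the solution map is not Lipschitz. If $s\ge\frac13$, then $\epsilon N^s=c$, and it is not uniformly continuous. \qed

\section{Proof of Theorem \ref{T2}}

\emph{Proof of (i).} Let smooth data $\phi^n\in B$ converge to $\phi\in B$. The functions $w^n(0)$ form a precompact subset of $H^s$, with norms at most $2\delta$. If $M_i\to\infty$ fast enough, then
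\[
m(\xi)=\la\xi\ra^s\Big(1+\sum_{i\ge1}\min(1,\la\xi\ra/M_i)^{2(\sigma-s)}\Big)^{1/2}
\]
is a weight, $\sup_n\|w^n(0)\|_{(m)}\le3\delta$, and $m(\xi)\la\xi\ra^{-s}\to\infty$.

By Lemma \ref{apriori}(a), $\|w^n(t)\|_{(m)}$ is bounded uniformly in $n$ and $t$. By \eqref{weq}, each Fourier coefficient of $w^n$ is Lipschitz in $t$, uniformly in $n$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([-1,1];H^s)$. The nonlinear terms of \eqref{weq} are continuous from $H^s$ to distributions, so the limit is a solution with datum $\phi$. Lemma \ref{apriori}(a) with $m=\la\xi\ra^s$ gives the bound on its norm.

\medskip
\emph{Proof of (ii).} For two solutions, define $z,\tilde z$ by Lemma \ref{NF} and put
\[
D(t)=\|z-\tilde z\|_0,\qquad I(t)=\sup_k\la k\ra^{2/3}\big||z_k|^2-|\tilde z_k|^2\big|.
\]
Both are bounded, and $D(0)+I(0)\lesssim\|\phi-\tilde\phi\|_{1/3}$. We treat $t\ge0$; negative times are the same.

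The formula for $\omega_k$ gives $|\omega_k-\tilde\omega_k|\lesssim\la k\ra^{1/3}I$, and hence $\|(\omega-\tilde\omega)\tilde z\|_0\lesssim I$. Subtract the two equations \eqref{ode}. The term $i(k^3+\omega_k)(z_k-\tilde z_k)$ does not change $|z_k-\tilde z_k|$, so
\[
D(t)\le D(0)+C\int_0^t(D+I)\,dt'.
\]

Next subtract the two equations \eqref{mod}. We have
\begin{gather*}
\la k\ra^{1/3}|\tilde z_k|+\la k\ra^{2/3}|R_k|+|\gamma_k|\lesssim1,\\
|z_k-\tilde z_k|+\la k\ra^{1/3}|R_k-\tilde R_k|+|\gamma_k-\tilde\gamma_k|\lesssim D.
\end{gather*}
It follows that
\[
I(t)\le I(0)+C\int_0^t(D+I)\,dt'.
\]
Gronwall's inequality and $\|u-\tilde u\|_0\lesssim D$ prove \eqref{lip}. In particular, solutions are unique.

Now let $\phi^n\to\phi$ in $B$. By (i) and uniqueness, each $u^n$ is within $1/n$, in $C([-1,1];H^s)$, of a smooth solution with datum in $B$. The proof of (i) shows that every subsequence of these smooth solutions has a further subsequence converging to a solution with datum $\phi$. That solution is $u$, so $u^n\to u$.

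\medskip
\emph{Proof of (iii).} For $\phi\in B$, let $\operatorname{osc}(\phi)$ be the limit, as $\rho\downarrow0$, of the diameter in $C([-1,1];H^s)$ of the set of solutions with $\|u(0)-\phi\|_s<\rho$. By (i), the problem is well-posed at $\phi$ exactly when $\operatorname{osc}(\phi)=0$. Each set $\{\operatorname{osc}<1/n\}$ is open, so $\{\operatorname{osc}=0\}$ is a $G_\delta$ set. By Lemma \ref{apriori}(b) it contains all smooth data in $B$, and it is therefore dense. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A. Babin, A. Ilyin, E. Titi, On the regularization mechanism for the periodic Korteweg--de Vries equation, {\it Comm. Pure Appl. Math.} 64 (2011), 591--648.

\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, {\it Geom. Funct. Anal.} 3 (1993), 209--262.

\bibitem{B97} J. Bourgain, Periodic Korteweg de Vries equation with measures as initial data, {\it Selecta Math.} 3 (1997), 115--159.

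\bibitem{CH} R. Camassa, D. Holm, An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbf R$ and $\T$, {\it J. Amer. Math. Soc.} 16 (2003), 705--749.

\bibitem{FF} B. Fuchssteiner, A. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, {\it Phys. D} 4 (1981), 47--66.

\bibitem{Go} J. Gorsky, {\it On the Cauchy problem for a KdV-type equation on the circle}, dissertation, University of Notre Dame, 2004.

\bibitem{HM1} A. Himonas, G. Misio{\l}ek, The Cauchy problem for a shallow water type equation, {\it Comm. Partial Differential Equations} 23 (1998), 123--139.

\bibitem{HM2} A. Himonas, G. Misio{\l}ek, Well-posedness of the Cauchy problem for a shallow water equation on the circle, {\it J. Differential Equations} 161 (2000), 479--495.

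\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, A bilinear estimate with applications to the KdV equation, {\it J. Amer. Math. Soc.} 9 (1996), 573--603.

\bibitem{KT} H. Koch, N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\mathbf R)$, {\it Int. Math. Res. Not.} (2003), 1449--1464.

\bibitem{KO} S. Kwon, T. Oh, On unconditional well-posedness of modified KdV, {\it Int. Math. Res. Not.} (2012), 3509--3534.

\bibitem{Li} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.

\bibitem{MPV} L. Molinet, D. Pilod, S. Vento, On unconditional well-posedness for the periodic modified Korteweg--de Vries equation, {\it J. Math. Soc. Japan} 71 (2019), 147--201.

\bibitem{NTT} K. Nakanishi, H. Takaoka, Y. Tsutsumi, Local well-posedness in low regularity of the mKdV equation with periodic boundary condition, {\it Discrete Contin. Dyn. Syst.} 28 (2010), 1635--1654.

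\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, {\it Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{TT} H. Takaoka, Y. Tsutsumi, Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition, {\it Int. Math. Res. Not.} (2004), 3009--3040.

\bibitem{YLZZ} W. Yan, Y. Li, X. Zhai, Y. Zhang, The Cauchy problem for the shallow water type equations in low regularity spaces on the circle, arXiv:1602.04533.

\end{thebibliography}
\end{document}
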